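\documentclass[final]{siamltex}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rf}{R_{\rm f}}
\newcommand{\Rk}{R_{\rm k}}
\newtheorem{asp}[theorem]{Assumption}

\begin{document}

\title{Unbounded response and sharp response bounds for driven diffusions in dimension two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the steady state of a driven diffusion on the torus responds to perturbations of the force and of the mobility. On the circle, the response to the mobility is bounded by a function of the driving force alone, whatever the energy landscape. Gao, Chun and Horowitz asked whether the same is true in higher dimensions.

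We show that it is not. In every dimension $d\ge2$, under a uniform force of any fixed nonzero strength, the response is unbounded over smooth landscapes. We then find the bound that holds instead. If the force and the slope of the landscape are at most $n$, then the relative response to the force is $O(n^{d-1})$ and the relative response to the mobility is $O(n^d)$. These estimates do not involve the spectral gap, which can be exponentially small in $n$. Both orders are attained, with no logarithmic loss.

As a consequence, the logarithm of the invariant density of a diffusion with bounded drift and noise intensity $\eps$ is a Lipschitz function of the drift, and the best Lipschitz constant has exact order $\eps^{-d}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

At equilibrium, the static response of a system is determined by the fluctuation-dissipation theorem. Away from equilibrium, much recent work has sought inequalities that limit the response whatever the energy landscape. For Markov jump processes, Owen, Gingrich and Horowitz \cite{OGH20} bounded the response to a change in one barrier by a function of the cycle forces; see also \cite{AE24,FMH23}. Related bounds on the relative error of stationary distributions are known in numerical linear algebra \cite{OC93,TVW15}. All these bounds grow with the number of states or of perturbed edges, and so give no information in the diffusive limit. The general estimates that do apply to diffusions \cite{BKS14,DeS20,FM20,RSQ24} involve the constant in a functional inequality, a mixing rate or a long-time variance. For a metastable system these quantities are exponentially unfavourable in the barrier heights. Bounds free of them were obtained by Gao, Chun and Horowitz on the circle \cite{GCH22}, and in higher dimensions for a flat landscape \cite{GCH24}. Here we treat general landscapes in every dimension $d\ge2$.

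Our setting is the stationary Fokker--Planck equation
\begin{equation}\label{eq:fp}
\nabla\cdot\big(\mu\,(\nabla\rho+\rho\nabla U-\rho F)\big)=0,\qquad \int\rho=1,
\end{equation}
on $\TT^d=\R^d/\Z^d$. The landscape $U$ and the driving force $F$ are bounded and measurable. The mobility $\mu$ is a measurable field of symmetric matrices with $\Lambda^{-1}I\le\mu\le\Lambda I$. For a bounded observable $Q$ we write
$$
\la Q\ra=\int Q\rho,\qquad m(Q)=\big\la\,|Q-\la Q\ra|\,\big\ra .
$$
If $0\le Q\le1$ then $(Q-\la Q\ra)_+\le Q(1-\la Q\ra)$, and hence $m(Q)\le2\la Q\ra(1-\la Q\ra)$. We consider two kinds of response:
\begin{itemize}
\item[a)] the {\it force response} $\Rf(Q,G)$, which is the derivative of $\la Q\ra$ at $s=0$ when $F$ is replaced by $F+sG$;
\item[b)] the {\it kinetic response} $\Rk(Q,\nu)$, which is the derivative of $\la Q\ra$ at $s=0$ when $\mu$ is replaced by $\mu+s\nu$.
\end{itemize}
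Here $G$ is a bounded vector field and $\nu$ is a bounded field of symmetric matrices. The kinetic response vanishes when $F=0$. It measures the violation of the fluctuation-dissipation theorem; see \eqref{eq:fdt} below.

On the circle, with a constant force $f$, an interval $S$ and $0\le Q\le1$, it is shown in \cite{GCH22} that
\begin{equation}\label{eq:1d}
|\Rk(Q,\one_S\mu)|\le\la Q\ra\big(1-\la Q\ra\big)\tanh(|f|/4)
\end{equation}
for all $U$ and $\mu$. In \cite{GCH24} the same authors ask ``whether thermodynamic force is a constraint on the kinetic response for diffusions in higher dimensions, or if unbounded response is possible''. They prove boundedness when $U=0$, $F$ is constant and $\mu$ is constant and diagonal. They suggest that similar limits may hold in general, and they leave open the case of a uniform force in an arbitrary landscape.

We show that unbounded response is possible in every dimension $d\ge2$, already for a uniform force and $\mu=I$ (Theorem \ref{t:unb}). The response is nevertheless only polynomially large. If $|\nabla U|\le n$ and $|F|\le n$, then
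\begin{align*}
|\Rf(Q,G)|&\le C\,n^{d-1}\,\|G\|_\infty\,m(Q),\\
|\Rk(Q,\nu)|&\le C\,n^{d}\min\{1,n^{d-1}\|F\|_\infty\}\,\|\nu\|_\infty\,m(Q)
\end{align*}
(Theorem \ref{t:upper}). Neither $n^{d-1}$ nor $n^d$ can be improved (Theorem \ref{t:sharp}). Thus the number of states in the discrete theory is replaced by the number of cubes of side $1/n$.

Section \ref{sec:lin} contains the response formula and a level set estimate that is valid in every landscape. In Section \ref{sec:est} we localize this estimate and deduce the upper bounds. Section \ref{sec:lower} contains the counterexample and the matching lower bounds, and Section \ref{sec:conc} lists what remains open. Two auxiliary lemmas are proved in Appendix A. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $d$ and $\Lambda$.

\section{Linear response of the steady state}\label{sec:lin}

This section uses no assumptions beyond those of the introduction. Set $a=\e^{-U}\mu$ and
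$$
\cB(z,\phi)=\int a\,(\nabla z-zF)\cdot\nabla\phi,\qquad z,\phi\in H^1(\TT^d).
$$
We interpret \eqref{eq:fp} as
\begin{equation}\label{eq:weak}
\rho=\e^{-U}w,\qquad \cB(w,\phi)=0\ \mbox{ for all }\phi\in H^1,\qquad\int\rho=1.
\end{equation}

\subsection{The response formula}

The following facts are standard. We include the argument because the coefficients are only measurable.

\begin{lemma}\label{l:basic}
\begin{itemize}
\item[i)] Problem \eqref{eq:weak} has a unique solution $w\in H^1$. It is continuous and strictly positive, and as an element of $H^1$ it depends smoothly on $(U,F,\mu)\in L^\infty$.
\item[ii)] For bounded $Q$ there is $g\in H^1$, unique up to a constant, such that
\begin{equation}\label{eq:adj}
\cB(\phi,g)=\int\e^{-U}(Q-\la Q\ra)\,\phi\qquad\mbox{for all }\phi\in H^1.
\end{equation}
With $v=F-\nabla\log w$, we have
\begin{equation}\label{eq:resp}
\Rf(Q,G)=\int\rho\,\mu G\cdot\nabla g,\qquad \Rk(Q,\nu)=\int\rho\,\nu v\cdot\nabla g.
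\end{equation}
\item[iii)] If the landscapes $U_k$ are uniformly bounded and converge almost everywhere to $U$, then the corresponding responses converge.
\end{itemize}
\end{lemma}

\begin{proof}
The form $\cB$ is a compact perturbation of a coercive form, so it defines a Fredholm operator $H^1\to H^{-1}$ of index zero. By the strong maximum principle \cite[Theorem 8.19]{GT}, the kernel of the adjoint consists of the constants. The kernel of the operator is therefore spanned by one function $w$.

Let $\phi\ge0$ be smooth, test the equation with $\phi\max\{-1,\min\{1,w/t\}\}$, and let $t\downarrow0$. This gives $\cB(|w|,\phi)\le0$. Since $\cB(|w|,1)=0$, it follows that $|w|$ is also in the kernel, so we may take $w\ge0$. By \cite[Theorems 8.20 and 8.24]{GT}, $w$ is continuous and strictly positive. Hence
$$
T:z\mapsto\Big(\cB(z,\cdot),\int\e^{-U}z\Big)
$$
is an isomorphism from $H^1$ onto $\{\ell\in H^{-1}:\ell(1)=0\}\times\R$. It depends smoothly on the coefficients, which proves i).

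The right-hand side of \eqref{eq:adj} vanishes at $\phi=w$, so $g$ exists. Differentiating \eqref{eq:weak} in the direction $(G,\nu)$ gives
\begin{equation}\label{eq:wdot}
\cB(\dot w,\phi)=\int\rho\,(\mu G+\nu v)\cdot\nabla\phi,\qquad\int\e^{-U}\dot w=0.
\end{equation}
The derivative of $\la Q\ra$ is $\int\e^{-U}(Q-\la Q\ra)\dot w=\cB(\dot w,g)$, and \eqref{eq:resp} follows.

For iii), the operators $T_k$ converge strongly to $T$. Their inverses are uniformly bounded. Otherwise, along a subsequence, there would be $z_k$ with $\|z_k\|_{H^1}=1$ and $T_kz_k\to0$. Every weak limit $z$ then satisfies $Tz=0$, so $z_k\to0$ in $L^2$, and G\aa rding's inequality gives $z_k\to0$ in $H^1$, a contradiction. Hence $w_k\to w$ in $H^1$, and then $\dot w_k\to\dot w$ in $H^1$ by \eqref{eq:wdot}.
\end{proof}

The probability current is $J=\rho\mu v$, and \eqref{eq:weak} says that $\nabla\cdot J=0$. In particular $\Rk(Q,\mu)=0$. Up to normalization, $w$ depends on $U$ and $\mu$ only through $a$. Consequently, as noted in \cite{GCH22,GCH24}, the derivative of $\la Q\ra$ when $U$ is replaced by $U+sh$ equals
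\begin{equation}\label{eq:fdt}
-\big\la (Q-\la Q\ra)h\big\ra-\Rk(Q,h\mu).
\end{equation}

\subsection{A level set estimate}

The function $g$ can be exponentially large in the barrier heights. The next estimate has no constant at all. It is the truncation estimate for equations with $L^1$ data \cite{BG89}, weighted by the invariant density. Related level set identities for \eqref{eq:fp} appear in \cite{HJLY15}.

\begin{proposition}\label{p:level}
For all $t\in\R$ and $k>0$,
$$
\int_{\{|g-t|<k\}}\rho\,\mu\nabla g\cdot\nabla g\le k\,m(Q).
$$
\end{proposition}

\begin{proof}
Let $\chi(r)=\max\{-k,\min\{k,r-t\}\}$ and let $X$ be a primitive of $\chi$. Take $\phi=w\chi(g)$ in \eqref{eq:adj}. Since $\nabla\phi-\phi F=w\nabla\chi(g)-w\chi(g)v$, we obtain
$$
\int\rho\,\chi'(g)\,\mu\nabla g\cdot\nabla g-\int J\cdot\nabla X(g)=\int\rho\,(Q-\la Q\ra)\,\chi(g).
$$
The second term vanishes because $\nabla\cdot J=0$. The right-hand side is at most $k\,m(Q)$.
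\end{proof}

\section{Estimates on the response}\label{sec:est}

We now work at a scale on which the landscape is essentially constant, and sum over cubes of that size. This way of making elliptic constants explicit is familiar; see for instance \cite[Appendix A]{DaS11}. Usually the global contrast $\exp(\sup U-\inf U)$ survives, because it enters through the energy estimate. Proposition \ref{p:level} allows us to avoid it.

\begin{asp}\label{a:n}
The integer $n\ge1$ is such that $\|F\|_\infty\le n$, and such that $|U(x)-U(x')|\le1$ whenever $|x-x'|\le1/n$.
\end{asp}

The condition on $U$ holds if $\|\nabla U\|_\infty\le n$, or if $U$ is $t$-H\"older with seminorm at most $n^t$. Divide $\TT^d$ into $n^d$ cubes $K$ of side $1/n$, which we call {\it cells}, and put
$$
\theta=\min\{1,\ n^{d-1}\|F\|_\infty\}.
$$

\begin{proposition}\label{p:cell}
Let Assumption \ref{a:n} hold. Then for every cell $K$,
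$$
{\rm i)}\ \int_K\rho\,|\nabla g|\le C\,n^{-1}m(Q),\qquad
{\rm ii)}\ \int_K\rho\,|v|\,|\nabla g|\le C\,\theta\,m(Q).
$$
\end{proposition}

Together with \eqref{eq:resp}, this gives the upper bounds at once.

\begin{theorem}\label{t:upper}
Let Assumption \ref{a:n} hold. Then for all bounded $Q$, $G$ and $\nu$,
\begin{align*}
|\Rf(Q,G)|&\le C\,m(Q)\,n^{-1}\sum_K\|G\|_{L^\infty(K)}\le C\,n^{d-1}\|G\|_\infty\,m(Q),\\
|\Rk(Q,\nu)|&\le C\,m(Q)\,\theta\sum_K\|\nu\|_{L^\infty(K)}\le C\,\theta\,n^{d}\,\|\nu\|_\infty\,m(Q).
\end{align*}
\end{theorem}

A kinetic perturbation confined to one cell thus behaves like a perturbation of one edge in \cite{OGH20}, with $\theta$ in place of the hyperbolic tangent of the largest cycle force. The bounds also extend to finite perturbations.

\begin{corollary}\label{c:finite}
Let $(U_i,F_i,\mu_i)$, $i=0,1$, satisfy Assumption \ref{a:n} with the same $n$ and $\Lambda$. Let $\rho_i$ be their steady states, and let $\theta$ be the larger of the two values. Then
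\begin{align*}
\|\log\rho_1-\log\rho_0\|_\infty\le{}&2\|U_1-U_0\|_\infty+C\,n^{d-1}\|F_1-F_0\|_\infty\\
&+C\,\theta\,n^d\big(\|U_1-U_0\|_\infty+\|\mu_1-\mu_0\|_\infty\big).
\end{align*}
\end{corollary}

The proofs use two classical estimates \cite[Theorems 8.20 and 8.24]{GT}. Let $K_0$ be the unit cube centred at the origin. On $5K_0$, let $\tilde a$ be symmetric, measurable and uniformly elliptic, and let $|\tilde F|\le1$.
\begin{itemize}
\item[(H)] Nonnegative weak solutions of $\nabla\cdot(\tilde a(\nabla z-z\tilde F))=0$ in $5K_0$ satisfy $\sup_{4K_0}z\le C\inf_{4K_0}z$.
\item[(D)] Weak solutions of $\nabla\cdot(\tilde a\nabla z)=\nabla\cdot Y$ in $4K_0$ satisfy
$[z]_{C^\alpha(3K_0)}\le C(\|z\|_{L^\infty(4K_0)}+\|Y\|_{L^\infty(4K_0)})$.
\end{itemize}
Here $C$ and $\alpha\in(0,1)$ depend only on $d$ and the ellipticity constants.

\begin{proof}[of Proposition \ref{p:cell}]
Extend all functions periodically to $\R^d$, and let $x_K$ be the centre of $K$. With $x=x_K+y/n$, define
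$$
\tilde a(y)=\e^{U(x_K)}a(x),\quad z(y)=\frac{w(x)}{w(x_K)},\quad\tilde g(y)=g(x),\quad
\tilde F(y)=\frac{F(x)}n,\quad\tilde v(y)=\frac{v(x)}n.
$$
By Assumption \ref{a:n}, the ellipticity constants of $\tilde a$ on $5K_0$ depend only on $d$ and $\Lambda$, and $|\tilde F|\le\|F\|_\infty/n\le\theta$. By (H) we have $c\le z\le C$ on $4K_0$. Hence $c\rho_K\le\rho\le C\rho_K$ on $K$, where $\rho_K=\rho(x_K)$. Proposition \ref{p:level} now gives
\begin{equation}\label{eq:loc}
\int_{K_0\cap\{|\tilde g-t|<k\}}|\nabla\tilde g|^2\le k\,\tilde m\quad\mbox{for all }t,k,
\qquad\mbox{where }\ \tilde m=\frac{C\,n^{d-2}m(Q)}{\rho_K}.
\end{equation}

{\it i}) By Lemma \ref{l:local}, applied with $\xi=1$,
$$
\int_K\rho|\nabla g|\le C\rho_K\,n^{1-d}\int_{K_0}|\nabla\tilde g|\le C\rho_K\,n^{1-d}\,\tilde m\le C\,n^{-1}m(Q).
$$

{\it ii}) Part i) already gives the bound on $\Rf$ in Theorem \ref{t:upper}. Apply that bound along the path of forces $sF$, $0\le s\le1$, with $Q=\one_E$ for a set $E$ of positive measure. Since $m(\one_E)\le2\la\one_E\ra$, we find
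$$
|\partial_s\log\la\one_E\ra|\le Cn^{d-1}\|F\|_\infty.
$$
At $s=0$ the function $w$ is constant, and $E$ is arbitrary. So the oscillation of $\log w$ over $\TT^d$ is at most $Cn^{d-1}\|F\|_\infty$. Together with $c\le z\le C$, this gives $|z-1|\le C\theta$ on $4K_0$.

The function $z-1$ solves the equation in (D) with $Y=\tilde a\tilde Fz$, and $|Y|\le C\theta$. Therefore $[z]_{C^\alpha(3K_0)}\le C\theta$. For a cube $P\subset K_0$ with centre $y_P$ and side $r$, Caccioppoli's inequality yields
$$
\int_P|\nabla z|^2\le Cr^{-2}\int_{2P}|z-z(y_P)|^2+C\int_{2P}|Y|^2\le C\theta^2r^{d-2+2\alpha}.
$$
The same bound holds for $\tilde v=\tilde F-\nabla z/z$. By \eqref{eq:loc} and Lemma \ref{l:local}, applied with $\xi=|\tilde v|$,
$$
\int_K\rho|v||\nabla g|\le C\rho_K\,n^{2-d}\int_{K_0}|\tilde v||\nabla\tilde g|\le C\rho_K\,n^{2-d}\,\theta\,\tilde m\le C\theta\,m(Q).
$$
\end{proof}

\begin{proof}[of Corollary \ref{c:finite}]
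The assumptions hold along the segment joining the two triples. By Theorem \ref{t:upper}, \eqref{eq:fdt} and $m(\one_E)\le2\la\one_E\ra$, the derivative of $\log\la\one_E\ra$ along this segment is bounded by the right-hand side of the asserted inequality. Integrate along the segment, and use that $E$ is arbitrary.
\end{proof}

\section{Large response in dimension two and higher}\label{sec:lower}

We first answer the question of \cite{GCH24}, and then show that the estimates of Section \ref{sec:est} have the right order.

\subsection{Unbounded response under a uniform force}

\begin{theorem}\label{t:unb}
Let $d\ge2$, $\mu=I$ and $F=fe_1$, where $f>0$ is arbitrary. For every $R_0>0$ there exist $U\in C^\infty(\TT^d)$ and measurable sets $E,S\subset\TT^d$ such that
$$
|\Rk(\one_E,\one_SI)|\ge R_0.
$$
\end{theorem}

Both the observable and the perturbation take values in $[0,1]$. So no bound of the form \eqref{eq:1d} can hold, and neither can a bound in terms of $f$ and their variances. The landscape consists of many parallel rings, weakly coupled in series. Each ring obeys the one-dimensional bound, but their contributions add up, as the multi-edge estimate of \cite{OGH20} permits for jump processes.

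\begin{proof}[of Theorem \ref{t:unb}]
We use coefficients that depend only on $(x,y)=(x_1,x_2)$, so we may assume $d=2$. Fix an odd integer $M$ with $M^2\ge f$. In this proof, constants may depend on $M$ and $f$ but not on the small parameter $\eps$.

{\it The landscape.} For $i\in\Z/2M\Z$, represented by integers with $|i|\le M$, define the channel
$$
D_i=\{(x,y):|y-i/(2M)|<1/(8M)\}.
$$
Let $D$ be the union of the channels. Its complement $W$ consists of $2M$ walls of width $1/(4M)$. Put $a=\e^{-U}=1$ on $D$ and $a=\eps\gamma$ on $W$. Here $\gamma$ is even in $y$, and on the wall between $D_i$ and $D_{i+1}$ it equals
$$
\gamma_i(x)=1+\tfrac12(-1)^i\cos2\pi x,\qquad0\le i<M.
$$
Write $\|z\|_a^2=\int a(|\nabla z|^2+z^2)$. Let $\cH$ be the closed subspace of those $z\in H^1$ which satisfy, on every wall,
\begin{equation}\label{eq:wall}
\int_0^1\gamma\,(z^+-z^-)\,\ud x=0,
\end{equation}
where $z^\pm$ are the traces of $z$ on the two sides of the wall.

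{\it A stability estimate.} We claim that, for small $\eps$,
\begin{equation}\label{eq:stab}
\|z\|_a^2\le C\Big(\cB(z,z)+\Big|\int az\Big|^2\Big),\qquad z\in\cH.
\end{equation}
Integrating by parts in $x$, and using $\gamma\ge\frac12$ and $|\gamma'|\le\pi$, we get
$$
\cB(z,z)\ge\int_D|\nabla z|^2+\frac\eps2\int_W|\nabla z|^2-\frac{\pi f\eps}2\int_Wz^2.
$$
Integration across each wall, together with the trace inequality in the channels, gives
\begin{equation}\label{eq:wp}
\int_Wz^2\le C\|z\|_{H^1(D)}^2+\frac1{8M^2}\int_W|\nabla z|^2.
\end{equation}
Since $M^2\ge f$, it follows that
\begin{equation}\label{eq:coer}
\int_D|\nabla z|^2+\frac\eps4\int_W|\nabla z|^2\le\cB(z,z)+C\eps\|z\|_a^2.
\end{equation}
By \eqref{eq:wall}, the identity $\int_0^1\gamma_i=1$, and the trace and Poincar\'e inequalities, the means of $z$ over adjacent channels differ by at most $C\|\nabla z\|_{L^2(D)}$. Hence
$$
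\|z\|_{H^1(D)}\le C\Big(\|\nabla z\|_{L^2(D)}+\Big|\int_Dz\Big|\Big)
\le C\Big(\|\nabla z\|_{L^2(D)}+\Big|\int az\Big|+\sqrt\eps\,\|z\|_a\Big).
$$
Combining this with \eqref{eq:wp} and \eqref{eq:coer}, and absorbing the term $C\eps\|z\|_a^2$, proves \eqref{eq:stab}.

{\it The perturbation.} Let $A=(1+4\pi^2/f^2)^{-1/2}$. On $D_i$ define
$$
h=-(-1)^iA\Big(\frac{2\pi}f\sin2\pi x+\cos2\pi x\Big),\qquad
\psi=A\Big(\frac{|i|}2-\frac M4+(-1)^i\cos2\pi x\Big).
$$
On the walls set $h=0$, and extend $\psi$ linearly in $y$. Then $\|h\|_\infty=1$, and both functions are even in $y$. Moreover $\psi\in\cH$, because
$$
\int_0^1\gamma_i\,\big(\tfrac12-2(-1)^i\cos2\pi x\big)\,\ud x=0.
$$

Let $w_s$ be the solution for the mobility $(1+sh)I$, normalized in this proof by $\int aw_s=Z:=\int a$. Write $w=w_0$ and $\dot w=\partial_sw_s|_{s=0}$. By uniqueness, $w_s$ is even in $y$. Testing with functions of $y$ shows that the flux $\int_0^1a(1+sh)\,\partial_yw_s\,\ud x$ is independent of $y$. It is also odd in $y$, so it vanishes. Integrating it across a wall gives \eqref{eq:wall}. Thus $w$ and $\dot w$ belong to $\cH$.

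{\it The limit $\eps\to0$.} We have
$$
\cB(w-1,\phi)=f\eps\int_W\gamma\,\partial_x\phi=O(\sqrt\eps)\|\phi\|_a,
$$
so \eqref{eq:stab} gives $\|w-1\|_a=O(\sqrt\eps)$. It follows that
$$
\cB(\dot w,\phi)=\int_Dh\,(fwe_1-\nabla w)\cdot\nabla\phi=f\int_Dh\,\partial_x\phi+O(\sqrt\eps)\|\phi\|_a.
$$
On each channel, $\partial_y\psi=0$ and $\partial_x\psi-f\psi-fh$ is constant. Hence
$$
\cB(\psi,\phi)=f\int_Dh\,\partial_x\phi+O(\sqrt\eps)\|\phi\|_a
$$
as well. Also $\int a\dot w=0$, and $\int a\psi=O(\eps)$ because $\sum_i(|i|-M/2)=0$. By \eqref{eq:stab} we conclude that $\|\dot w-\psi\|_a=O(\sqrt\eps)$.

Let $E$ be the union of the channels with $|i|>M/2$. Since $Z\to\frac12$ and $|D_i|=1/(4M)$,
$$
\Rk(\one_E,hI)=\frac1Z\int_E\dot w\ \longrightarrow\ \frac A{4M}\sum_{|i|>M/2}\Big(|i|-\frac M2\Big)=\frac{A\,(M^2+1)}{16M}.
$$
Fix $\eps$ so small that $\Rk(\one_E,hI)>AM/16$. By Lemma \ref{l:basic} iii), this inequality persists when $U$ is replaced by a sufficiently fine mollification.

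Finally, $h=-1+\int_{-1}^1\one_{\{h>t\}}\,\ud t$ and $\Rk(\one_E,I)=0$. So for some $t$ the set $S=\{h>t\}$ satisfies $\Rk(\one_E,\one_SI)\ge AM/32$. The integer $M$ can be taken arbitrarily large.
\end{proof}

\subsection{Optimality of the upper bounds}

\begin{theorem}\label{t:sharp}
Let $d\ge2$ and $\mu=I$. There are $n_0$ and $c>0$, depending only on $d$, with the following property. For every $n\ge n_0$ there exist a landscape $U$ with $\|\nabla U\|_\infty\le n$ and an observable $0\le Q\le1$ such that:
\begin{itemize}
\item[i)] for $F=0$ there is $G$ with $\|G\|_\infty\le1$ and $\Rf(Q,G)\ge c\,n^{d-1}$;
\item[ii)] for every $f\in(0,n]$ there are a force $F$ with $\|F\|_\infty\le f$ and a set $S$ such that $\Rk(Q,\one_SI)\ge c\,f\,n^{d-1}$.
\end{itemize}
\end{theorem}

Taking $f=n$ in ii), we see that under Assumption \ref{a:n} the largest force response has exact order $n^{d-1}$ and the largest kinetic response has exact order $n^d$. In the language of small noise this has the following consequence.

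\begin{corollary}\label{c:noise}
Let $d\ge2$, and let $\rho_b$ be the invariant density on $\TT^d$ of $\ud X_t=b(X_t)\,\ud t+\sqrt{2\eps}\,\ud B_t$, where $B$ is a standard Brownian motion. For all sufficiently small $\eps$,
$$
c\,\eps^{-d}\le\sup\frac{\|\log\rho_{b_1}-\log\rho_{b_0}\|_\infty}{\|b_1-b_0\|_\infty}\le C\,\eps^{-d},
$$
where the supremum is over distinct measurable drifts bounded by $1$. The same holds with $\|\rho_{b_1}-\rho_{b_0}\|_{L^1}$ in the numerator.
\end{corollary}

The landscape in Theorem \ref{t:sharp} is a labyrinth with a single corridor. A wall between two parts of the corridor must have a thickness comparable to the logarithm of their distance along the corridor. Walls of equal thickness would therefore cost a logarithmic factor. Lemma \ref{l:path} avoids this loss by grading the walls along a Peano curve.

\begin{proof}[of Theorem \ref{t:sharp}]
Let $\kappa\ge1$ be the constant of Lemma \ref{l:path}. Choose the largest $k$ for which $L=4\cdot3^k$ satisfies $12\kappa L\le n$. We work on the torus $\R^d/(L\Z)^d$ and rescale at the end.

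Let $z_1,\dots,z_N$ be the path of Lemma \ref{l:path}, with its last point dropped if necessary so that $N$ is even. Then $cL^d\le N\le L^d$, and distances between points of the path are the same on the torus as in $\R^d$.

{\it The landscape.} Define
$$
\delta(x)=\min_i|x-z_i|,\qquad V=12\kappa\,\delta,\qquad
\Phi(x)=\min_i\big\{i+\e^{4\kappa|x-z_i|}\big\}.
$$
Put $a=\e^{-V}$ and $Z=\int a\le L^d\le CN$.

Given $x$, let $z_j$ be a nearest point of the path, let $i$ attain the minimum in $\Phi(x)$, and put $r=|x-z_i|\ge\delta(x)$. By \eqref{eq:sep} we have $j-i\le\e^{2\kappa r}$. The minimality of $i$ then gives
$$
\e^{4\kappa r}\le\e^{2\kappa r}+\e^{4\kappa\delta},\qquad\mbox{and so}\qquad\e^{2\kappa r}\le2\e^{2\kappa\delta}.
$$
Consequently $|\Phi(x)-j|\le2\e^{4\kappa\delta}$, and $|\nabla\Phi|\le16\kappa\,\e^{4\kappa\delta}$ almost everywhere. With $B_j=B(z_j,\frac12)$, this implies
\begin{equation}\label{eq:Phi}
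\int a\,|\nabla\Phi|^3\le CN,\qquad|\Phi-j|\le C\ \mbox{ on }B_j.
\end{equation}

{\it The observable.} The balls $B_j$ are disjoint, and $c_*=\int_{B_j}a$ depends only on $d$. Let $\sigma_j=-1$ for $j\le N/2$ and $\sigma_j=1$ otherwise. Put
$$
Q_0=\sum_j\sigma_j\one_{B_j},\qquad Q=\tfrac12(1+Q_0).
$$
Then $\int aQ_0=0$.

Write $\|\cdot\|$ for the norm of $L^2(a\,\ud x)$. For $\phi\in H^1$, let $\phi_j$ be the $a$-weighted mean of $\phi$ over $B_j$. Poincar\'e's inequality gives $|\phi_{j+1}-\phi_j|\le C\|\nabla\phi\|_{L^2(B(z_j,2))}$. The balls $B(z_j,2)$ have bounded overlap, and $a\ge c$ on them. Therefore
\begin{equation}\label{eq:Q0}
\Big|\int aQ_0\phi\Big|=c_*\Big|\sum_j\sigma_j\phi_j\Big|\le c_*N\sum_j|\phi_{j+1}-\phi_j|\le CN^{3/2}\|\nabla\phi\|.
\end{equation}

{\it i}) For $F=0$ we have $\rho=a/Z$. The solution $g$ of \eqref{eq:adj} for $Q_0$ satisfies $\int a\nabla g\cdot\nabla\phi=\int aQ_0\phi$. By \eqref{eq:Q0}, $\|\nabla g\|\le CN^{3/2}$.

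Now take $\phi=\Phi$. By \eqref{eq:Phi} and $\sum_j\sigma_jj=N^2/4$, for large $N$ and any $t>0$,
\begin{align*}
cN^2\le\int a\,\nabla g\cdot\nabla\Phi
&\le t\int a|\nabla g|+\|\nabla g\|\Big(\frac1t\int a|\nabla\Phi|^3\Big)^{1/2}\\
&\le t\int a|\nabla g|+Ct^{-1/2}N^2.
\end{align*}
In the first line we split the integral according to whether $|\nabla\Phi|\le t$. Choosing $t$ to be a large constant, we obtain
\begin{equation}\label{eq:L1}
\int a\,|\nabla g|\ge cN^2.
\end{equation}
Let $G=\nabla g/|\nabla g|$, with $G=0$ where $\nabla g=0$. By \eqref{eq:resp},
$$
\Rf(Q,G)=\frac1{2Z}\int a|\nabla g|\ge cN.
$$

{\it ii}) Let $0<\eta\le1$, and let $\lambda\in2\pi\Z$ with $\lambda\ge12\kappa$ be a constant to be fixed. By \eqref{eq:L1} and $|\cos|+|\sin|\ge1$, there are indices $p\ne q$ and a phase $\vartheta\in\{0,\pi/2\}$ such that
\begin{equation}\label{eq:phase}
\int a\,|\cos(\lambda x_p+\vartheta)|\,|\partial_qg|\ge cN^2,
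\end{equation}
with $c$ independent of $\lambda$. Define
$$
\Sigma=\lambda^{-1}a\sin(\lambda x_p+\vartheta),\qquad
F=\eta\,a^{-1}(\partial_p\Sigma\,e_q-\partial_q\Sigma\,e_p).
$$
Then
\begin{equation}\label{eq:F}
|F-\eta\cos(\lambda x_p+\vartheta)\,e_q|\le12\kappa\eta/\lambda,\qquad|F|\le2\eta.
\end{equation}
Since $\nabla\cdot(aF)=0$, the steady state is still $a/Z$, and $v=F$.

Let $g_\eta$ solve \eqref{eq:adj} for $Q_0$ with this force. After an integration by parts, its equation reads
$$
\int a\nabla g_\eta\cdot\nabla\phi+\eta\int\Sigma\,(\partial_p\phi\,\partial_qg_\eta-\partial_q\phi\,\partial_pg_\eta)=\int aQ_0\phi.
$$
The second term vanishes for $\phi=g_\eta$, and in general it is at most $\lambda^{-1}\|\nabla\phi\|\|\nabla g_\eta\|$ in absolute value. Taking $\phi=g_\eta$ and using \eqref{eq:Q0} gives $\|\nabla g_\eta\|\le CN^{3/2}$. Subtracting the equation for $g$ and taking $\phi=g_\eta-g$ gives $\|\nabla(g_\eta-g)\|\le C\lambda^{-1}N^{3/2}$.

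By \eqref{eq:phase}, \eqref{eq:F} and the Cauchy--Schwarz inequality,
$$
\int a\,|F\cdot\nabla g_\eta|\ge\eta\,\big(cN^2-C\lambda^{-1}Z^{1/2}N^{3/2}\big).
$$
Fix $\lambda$, depending only on $d$, so large that the right-hand side is at least $c\eta N^2/2$. Since $\int aF\cdot\nabla g_\eta=0$, the set $S=\{F\cdot\nabla g_\eta>0\}$ satisfies
$$
\Rk(Q,\one_SI)=\frac1{4Z}\int a\,|F\cdot\nabla g_\eta|\ge c\,\eta N.
$$

{\it Rescaling.} On $\TT^d$ take $U(x)=V(Lx)$, so that $\|\nabla U\|_\infty\le12\kappa L\le n$. This change of variables multiplies forces by $L$ and leaves steady averages unchanged. Since $L\ge cn$ and $N\ge cL^d$, part i) gives a response of at least $cN/L\ge cn^{d-1}$ per unit force. In part ii) choose $\eta=f/(2n)$. The rescaled force is then at most $2\eta L\le f$, and the response is at least $cfn^{d-1}$.
\end{proof}

\begin{proof}[of Corollary \ref{c:noise}]
For the upper bound, apply Corollary \ref{c:finite} with $U_i=0$, $\mu_i=I$, $F_i=b_i/\eps$ and $n=\lceil1/\eps\rceil$. The $L^1$ version follows by integrating the bound on $\Rf$ in Theorem \ref{t:upper} along the segment of drifts, with $Q$ the sign of $\rho_{b_1}-\rho_{b_0}$.

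For the lower bound, take $U$, $Q$ and $G$ from Theorem \ref{t:sharp} i) with $n=\lfloor1/(2\eps)\rfloor$, and let $b_s=\eps(-\nabla U+sG)$. For small $s>0$ we have $\|b_s\|_\infty\le1$ and $\|b_s-b_0\|_\infty\le s\eps$, while $\|\rho_{b_s}-\rho_{b_0}\|_{L^1}\ge\frac12csn^{d-1}$. The logarithmic version follows on letting $s\to0$, because
$$
\|\rho_{b_s}-\rho_{b_0}\|_{L^1}\le\exp\big(\|\log\rho_{b_s}-\log\rho_{b_0}\|_\infty\big)-1.
$$
\end{proof}

\section{Conclusion}\label{sec:conc}

In dimension two and higher, the driving force alone does not limit the kinetic response of a diffusion, even when the force is uniform (Theorem \ref{t:unb}). The response is limited instead by the number of cells needed to resolve the landscape and the force. Each cell contributes a bounded amount, however metastable the dynamics (Theorem \ref{t:upper}), and there are landscapes for which the total is proportional to the number of cells (Theorem \ref{t:sharp}).

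Two quantitative questions are not settled here. When $\|F\|_\infty\le f$ with $f$ much smaller than $n$, our results only place the largest kinetic response between $cfn^{d-1}$ and $Cn^d\min\{1,fn^{d-1}\}$. For a uniform force, we have proved that the response is unbounded and is $O(n^d)$, but we have not found its rate of growth.

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\renewcommand{\thetheorem}{A-\arabic{theorem}}
\renewcommand{\thelemma}{A-\arabic{theorem}}
\setcounter{theorem}{0}

\section*{Appendix A}

The first lemma turns a level set estimate into an $L^1$ bound on the gradient. It combines the argument of Boccardo and Gallou\"et \cite{BG89} with a subcritical case of the trace inequality of Adams \cite{Ad71}, for which we give a direct proof.

\begin{lemma}\label{l:local}
Let $\alpha\in(0,1]$. Suppose that $g\in H^1(K_0)$ and $0\le\xi\in L^2(K_0)$ satisfy
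$$
\int_{K_0\cap\{|g-t|<k\}}|\nabla g|^2\le k\,m,\qquad\int_P\xi^2\le H^2r^{d-2+2\alpha}
$$
for all $t\in\R$, all $k>0$, and all dyadic cubes $P\subset K_0$, where $r$ is the side of $P$. Then
$$
\int_{K_0}\xi\,|\nabla g|\le C(d,\alpha)\,H\,m.
$$
\end{lemma}

\begin{proof}
By homogeneity we may take $m=H=1$, and we may assume that $0$ is a median of $g$. Let $\sigma=\xi^2\,\ud x$, so that $\sigma(K_0)\le1$, and let $p=2+2\alpha/d$.

For $z\in H^1(K_0)$, let $z_l$ be the function equal, on each dyadic cube $P$ of side $2^{-l}$, to the mean of $z$ over $P$. On such a cube, Poincar\'e's inequality gives
$$
|z_{l+1}-z_l|\le C2^{l(d-2)/2}\|\nabla z\|_{L^2(P)}.
$$
Since $p>2$ and $(p-2)(d-2)/2<\alpha$,
$$
\|z_{l+1}-z_l\|_{L^p(\sigma)}^p\le C\,2^{lp(d-2)/2-l(d-2+2\alpha)}\sum_P\|\nabla z\|_{L^2(P)}^p
\le C\,2^{-l\alpha}\|\nabla z\|_{L^2}^p.
$$
Now $z_l\to z$ almost everywhere, so summing over $l$ gives $\|z-z_0\|_{L^p(\sigma)}\le C\|\nabla z\|_{L^2}$. If $0$ is a median of $z$, then also $|z_0|\le\sqrt2\,\|z-z_0\|_{L^2}\le C\|\nabla z\|_{L^2}$.

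Apply this to $z=\max\{-k,\min\{k,g\}\}$, which satisfies $\|\nabla z\|_{L^2}^2\le k$. We obtain
$$
\sigma(\{|g|\ge k\})\le k^{-p}\|z\|_{L^p(\sigma)}^p\le Ck^{-p/2}.
$$
Finally, use the Cauchy--Schwarz inequality on $\{|g|<1\}$ and on each of the sets $\{2^l\le|g|<2^{l+1}\}$, $l\ge0$. This gives
$$
\int_{K_0}\xi|\nabla g|\le1+C\sum_{l\ge0}2^{-lp/4}\,2^{(l+1)/2},
$$
and the series converges because $p>2$.
\end{proof}

The second lemma provides the corridor used in Theorem \ref{t:sharp}. It is Peano's curve \cite{Pe90}, with the gaps between blocks widened according to their generation.

\begin{lemma}\label{l:path}
There is $\kappa=\kappa(d)\ge1$ such that, for every $k\ge1$, there are distinct points $z_1,\dots,z_N\in\Z^d\cap[0,\frac32\,3^k]^d$ with $N\ge3^{kd}$, $|z_{i+1}-z_i|=1$, and
\begin{equation}\label{eq:sep}
|i-j|\le\e^{\kappa|z_i-z_j|}\qquad\mbox{for all }i,j.
\end{equation}
\end{lemma}

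\begin{proof}
{\it Peano's ordering.} By a block we mean a triadic subcube of $\{0,\dots,3^k-1\}^d$. We first enumerate this set, from the origin to the opposite corner, so that consecutive points are neighbours and each block is traversed in one piece.

Order $\{0,1,2\}^d$ recursively, by running through the ordering of $\{0,1,2\}^{d-1}$ forwards, backwards and forwards as the last coordinate takes the values $0,1,2$. By induction on $d$, each step from a point $\beta$ changes a single coordinate $p$ by $\pm1$, and the sign is $+$ exactly when $\sum_{q\ne p}\beta_q$ is even.

Visit the $3^d$ blocks of side $3^{k-1}$ in this order. In block $\beta$ use the enumeration of level $k-1$, reflected in each coordinate $p$ for which $\sum_{q\ne p}\beta_q$ is odd. A step in direction $p$ changes the reflection in every coordinate except $p$. Together with the sign rule, this shows that the exit corner of each block is a neighbour of the entry corner of the next. The first and last blocks are not reflected, so the induction on $k$ is complete.

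{\it Stretching.} Define $\iota(0)=0$ and $\iota(u)-\iota(u-1)=1+\mathrm{ord}_3(u)$, where $\mathrm{ord}_3$ is the $3$-adic valuation. Apply $\iota$ to each coordinate, and call the image points {\it vertices}. Join consecutive vertices by straight segments, and let $z_1,\dots,z_N$ be the lattice points met along the way. These points are distinct, because different segments have disjoint interiors.

The image of a block of side $3^l$ lies in a cube with at most $\frac32\,3^l$ lattice points per side. The images of different blocks of side $3^l$ are at sup-norm distance at least $l+1$. Hence:
\begin{itemize}
\item[($*$)] two vertices at sup-norm distance at most $l$ come from the same block of side $3^{\min\{l,k\}}$, and their indices along the path differ by at most $(2\cdot3^l)^d$.
\end{itemize}

{\it Separation.} Let $i\ne j$ and $r=|z_i-z_j|_\infty\ge1$. If both points are within $r$ steps of a vertex, then ($*$) with $l=3r$ gives
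$$
|i-j|\le(2\cdot27^r)^d+2r.
$$

Otherwise one of them, say $z_i$, lies on a segment parallel to some $e_p$, more than $r$ steps from both ends. The $p$th coordinate of $z_j$ then lies strictly inside the same gap of $\iota$, so $z_j$ lies on a segment that crosses this gap. The gap has length greater than $2r$, so it separates blocks of side $3^r$. By ($*$), the lower ends of the two segments come from one block of side $3^r$, and their upper ends come from another. Each block is traversed in one piece, so at most one segment joins two given blocks. The two segments therefore coincide, and $|i-j|=r$.

In both cases \eqref{eq:sep} holds with a constant $\kappa$ depending only on $d$.
\end{proof}

\end{document}
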